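\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{re}[tm]{Remark}
\newtheorem{pr}[tm]{Proposition}

\newenvironment{demo}[1]{\par\smallskip\par\begin{trivlist}
\item[]{\bf #1}\ }{\end{trivlist}\par\smallskip\par}
\newcommand{\Proof}{\begin{demo}{{\it Proof.\ }}}
\newcommand{\toy}{\ \rule[0em]{0.5ex}{1.8ex}}
\newcommand{\QED}{\toy\end{demo}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nn}{\nonumber}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cC}{{\cal C}}
\newcommand{\dv}{\mathop{\rm div}}
\numberwithin{equation}{section}

\begin{document}
\setlength{\baselineskip}{15pt}
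\title{Large deviation principle for pinned hypoelliptic diffusion processes with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
We prove a large deviation principle of Freidlin-Wentzell type for pinned diffusion processes with an arbitrary fixed drift. The only non-degeneracy assumption is H\"ormander's condition at the starting point, and the drift may enter the brackets. The rate function is the lower semicontinuous envelope of the energy of regular controls, which can differ from the usual one. In particular, the lower bound of Ben Arous and L\'eandre for the density is always the true limit. We also show that, if the drift may depend smoothly on the noise parameter in an unrestricted way, there may be no large deviation principle at all.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

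Let $(w_t)_{0\le t\le 1}$ be a $d$-dimensional Brownian motion and $V_0,\ldots,V_d$ smooth vector fields on $\R^n$. Freidlin-Wentzell theory describes the solution of the stochastic differential equation (SDE)
\[
dy^\ve_t=\sum_{i=1}^d V_i(y^\ve_t)\circ\ve\,dw^i_t+V_0(y^\ve_t)\,dt,\qquad y_0^\ve=a,
\]
as $\ve\searrow0$. Replace $\ve w$ by a Cameron-Martin path $h$ and call the solution $\phi(h)$. Then $y^\ve$ follows $\phi(h)$ at the exponential cost $\|h\|^2_{\cH}/2$, however degenerate the vector fields are.

For the process pinned at $y_1^\ve=a'$, degeneracy does matter. Inahama \cite{in1} combined the rough path approach of Ledoux, Qian and Zhang \cite{lqz} with quasi-sure analysis and proved a large deviation principle (LDP) under ellipticity at $a$. The rate function is the energy restricted to $\{h~|~\phi(h)_1=a'\}$. In \cite{in2} he replaced ellipticity by the strong H\"ormander condition, but only for a drift $\ve^2V_0$ which disappears in the limit.

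When the drift survives, there is an obstacle even for the density $p^\ve$ of $y_1^\ve$ at $a'$. Ben Arous and L\'eandre \cite{bal} showed, under the strong H\"ormander condition, that
\begin{equation}\label{bal.ineq}
-\Lambda_{\rm reg}\le\liminf_{\ve\searrow0}\ve^2\log p^\ve\le\limsup_{\ve\searrow0}\ve^2\log p^\ve\le-\Lambda .
\end{equation}
Here $\Lambda$ is the least energy of a control which reaches $a'$, and $\Lambda_{\rm reg}$ is the infimum over those controls at which $h\mapsto\phi(h)_1$ is a submersion. They also showed that the two numbers can differ.

In this paper we prove that the LDP nevertheless holds for every drift $V_0$, under the (weak) H\"ormander condition at the single point $a$. The rate function contains an additional term, which is the energy needed to make a singular control regular. The total mass gives $\ve^2\log p^\ve\to-\Lambda_{\rm reg}$, which closes the gap in (\ref{bal.ineq}).

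The new part is the upper estimate. We have to produce, from a lower bound for the density, a regular control of the right energy which hits $a'$ exactly. Three facts are combined:
{\rm (1)} every root of the density is Lipschitz continuous, with a constant polynomial in $1/\ve$;
{\rm (2)} a Davies-Gaffney estimate holds with the exact control cost in the exponent, also in the presence of a drift;
{\rm (3)} in time $\eta$, regular controls of small energy fill a ball whose radius is a power of $\eta$.
We use them with $\eta=e^{-\delta/\ve^2}$. This is so small that by (1) the density does not notice the displacement, while the volumes in (2) and (3) cost only $O(\delta)$ in the exponent.

The paper is arranged as follows. Section 2 contains the assumptions, the results and a comparison with earlier work. Section 3 lists what we need from rough path theory and quasi-sure analysis. Fact (1) is proved in Section 4, and facts (2) and (3) in Section 5. The LDP is proved in Section 6. In Section 7 we compute the rate function in an example and construct the counterexample.

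%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setting and main result}

Let $({\cal W},\cH,\PP)$ be the classical $d$-dimensional Wiener space over $[0,1]$. As in \cite{in1}, the drift $V_0^\ve=V_0(\ve,\,\cdot\,)$ may depend on $\ve\in[0,1]$:
\begin{equation}\label{sde.eq}
dy^\ve_t=\sum_{i=1}^d V_i(y^\ve_t)\circ\ve\,dw^i_t+V_0^\ve(y^\ve_t)\,dt,\qquad y_0^\ve=a\in\R^n.
\end{equation}
Our regularity assumption allows linear growth and holds for coefficients of class $C_b^\infty$.

\medskip\noindent
{\bf (A0)} The vector fields $V_1,\ldots,V_d$, $\sum_{i=1}^d(\nabla V_i)V_i$ and $V_0^\ve$ are smooth, and their derivatives of each order $\ge1$ are bounded, uniformly in $\ve$. Moreover, $V_0$ and its spatial derivatives are continuous on $[0,1]\times\R^n$.

\medskip\noindent
Set $\Sigma_0^\ve=\{V_1,\ldots,V_d\}$ and $\Sigma^\ve_{k+1}=\Sigma_k^\ve\cup\{[V_0^\ve,Z],[V_1,Z],\ldots,[V_d,Z]~|~Z\in\Sigma_k^\ve\}$. H\"ormander's condition at the starting point reads as follows.

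\medskip\noindent
{\bf (A1)} For some $k_0$, the vectors $Z(a)$, $Z\in\Sigma^0_{k_0}$, span $\R^n$.

\medskip
Following \cite{in2}, we also allow partial pinning. Let $\Pi:\R^n\to\R^{n'}$ be the projection onto the first $n'\le n$ coordinates and fix $a'\in\R^{n'}$. The usual pinned process is the case $n'=n$. For $h\in\cH$, let $\phi^\ve(h)$ solve the skeleton ordinary differential equation (ODE)
\begin{equation}\label{ode.eq}
d\phi_t=\sum_{i=1}^dV_i(\phi_t)\,dh^i_t+V_0^\ve(\phi_t)\,dt,\qquad\phi_0=a.
\end{equation}
We call $h$ regular if the derivative of $k\mapsto\Pi\phi^\ve(k)_1$ at $h$ is surjective, and set
\[
\cK^\ve=\{h\in\cH~|~\Pi\phi^\ve(h)_1=a'\},\qquad \cR^\ve=\{h\in\cK^\ve~|~h\mbox{ is regular}\}.
\]
We write $\cK=\cK^0$, $\cR=\cR^0$ and $\Lambda_{\rm reg}=\inf_{h\in\cR}\|h\|_{\cH}^2/2$, with $\inf\emptyset=\infty$.

If the drift depends on $\ve$, we need {\it one} of the next two conditions. The first is trivially true for a drift which does not depend on $\ve$.

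\medskip\noindent
{\bf (A2)} $V_0^\ve=V_0^0+\sum_{i=1}^df_i^\ve V_i$, where $f^\ve\in C_b^1(\R^n,\R^d)$ and $\|f^\ve\|_\infty\to0$ as $\ve\searrow0$.

\medskip\noindent
{\bf (A2)$'$} $\cR$ is dense in $\cK$ for the norm of $\cH$.

\medskip
Let $G\Omega=G\Omega^B_{\al,4m}(\R^d)$ be the geometric rough path space with Besov topology, where
\begin{equation}\label{am.eq}
m\in{\bf N}_+,\qquad \frac13+\frac1{4m}<\al<\frac12,\qquad 4m-8m\al>2,
\end{equation}
and let $S_2$ be the lift map (see Section 3). Under {\bf (A0)} and {\bf (A1)}, the functional $\Pi y_1^\ve$ is non-degenerate in the sense of Malliavin for small $\ve$. Hence the positive Watanabe distribution $\delta_{a'}(\Pi y_1^\ve)$ is a finite measure $\theta^\ve$ on ${\cal W}$. Its mass $p^\ve$ is the value at $a'$ of the smooth density of $\Pi y_1^\ve$. We set $\mu^\ve=(\ve S_2)_*\theta^\ve$. When $p^\ve>0$, the normalized measures are denoted by $\hat\theta^\ve$ and $\hat\mu^\ve$.

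Define the {\it defect} of $h\in\cH$ by
\[
\Delta(h)=\inf\Bigl\{\liminf_{j\to\infty}\frac12\|h_j-h\|_{\cH}^2~\Big|~h_j\in\cR,\ h_j\to h\mbox{ weakly in }\cH\Bigr\}.
\]
It vanishes exactly on the norm closure of $\cR$. It is infinite outside $\cK$, because $\cK$ is weakly closed. Our rate function is
\[
I(X)=\begin{cases}\|h\|_{\cH}^2/2+\Delta(h)&(\mbox{if $X=S_2(h)$ for some $h\in\cH$}),\\ \infty&(\mbox{otherwise}).\end{cases}
\]
The rate function of \cite{in1,in2}, denoted here by $I_{\rm cl}$, equals $\|h\|_{\cH}^2/2$ at $S_2(h)$ for $h\in\cK$ and is infinite elsewhere. Thus $I\ge I_{\rm cl}$.

\begin{tm}\label{tm.main}
Assume {\bf (A0)}, {\bf (A1)}, and either {\bf (A2)} or {\bf (A2)$'$}.

\noindent{\rm (i)} The family $\{\mu^\ve\}$ satisfies an LDP on $G\Omega$ with the good rate function $I$. That is, for every Borel set $A$,
\[
-\inf_{A^\circ}I\le\liminf_{\ve\searrow0}\ve^2\log\mu^\ve(A)\le\limsup_{\ve\searrow0}\ve^2\log\mu^\ve(A)\le-\inf_{\bar A}I.
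\]
In particular, $\lim_{\ve\searrow0}\ve^2\log p^\ve=-\Lambda_{\rm reg}$.

\noindent{\rm (ii)} If $\cR\ne\emptyset$, then $p^\ve>0$ for small $\ve$, and $\{\hat\mu^\ve\}$ satisfies an LDP on $G\Omega$ with the good rate function $I-\Lambda_{\rm reg}$.
\end{tm}

The condition in (ii) is the one which makes normalization possible. Indeed, for $C_b^\infty$ coefficients and $n'=n$, it is known that $p^\ve>0$ if and only if $\cR^\ve\neq\emptyset$ \cite{bal,aks}. So, for a fixed drift, (ii) applies whenever the pinned process exists.

Next we turn to the process itself. Let $1/3<\beta<1/2$ and let $\tilde y^\ve$ be an $\infty$-quasi-continuous modification of $y^\ve$ with values in the H\"older space $C^{\beta-H}([0,1],\R^n)$; see \cite{mn,in1,in2}. Set ${\mathbb Q}^\ve=(\tilde y^\ve)_*\hat\theta^\ve$. If $n'=n$ and H\"ormander's condition holds everywhere, this is the pinned diffusion measure defined by the heat kernel (Section 6 of \cite{in1}).

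\begin{tm}\label{tm.pin}
Under the assumptions of Theorem \ref{tm.main} {\rm (ii)}, $\{{\mathbb Q}^\ve\}$ satisfies an LDP on $C^{\beta-H}([0,1],\R^n)$ with the good rate function
\[
J(y)=\inf\{\|h\|_{\cH}^2/2+\Delta(h)~|~h\in\cH,\ \phi^0(h)=y\}-\Lambda_{\rm reg}.
\]
\end{tm}

We can now say exactly when the usual rate function is correct.

\begin{co}\label{co.cl}
Assume {\bf (A0)} and {\bf (A1)}.

\noindent{\rm (i)} Under {\bf (A2)$'$}, $\{\mu^\ve\}$ satisfies the LDP with rate function $I_{\rm cl}$. Under {\bf (A2)}, the converse is also true.

\noindent{\rm (ii)} {\bf (A2)$'$} holds if $V_1(a),\ldots,V_d(a)$ span $\R^n$, and also if $V_0^0\equiv0$.
\end{co}

The last theorem shows that the defect can be finite and positive, and that the alternative between {\bf (A2)} and {\bf (A2)$'$} cannot be dropped. In both examples $n'=n$ and $a=a'=0$, the coefficients are of class $C_b^\infty$, and the Lie algebra generated by $V_1,\ldots,V_d$ alone spans $\R^n$ at every point.

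\begin{tm}\label{tm.ex}
{\rm (i)} On $\R^2\ni(x,z)$, let $V_1=\partial_x$, $V_2=\sin^3x\,\partial_z$ and $V_0=\sin^2x\,\partial_z$. Then $0\in\cK\setminus\cR$ and $\Delta\equiv\pi/2$ on $\cK\setminus\cR$. Moreover, $\lim_{\ve\searrow0}\ve^2\log p^\ve=-\pi/2$.

\noindent{\rm (ii)} There is an example on $\R^3$, with $V_0\in C_b^\infty([0,1]\times\R^3,\R^3)$ and $p^\ve>0$ for all $\ve$, in which none of $\{\mu^\ve\}$, $\{\hat\mu^\ve\}$ and $\{{\mathbb Q}^\ve\}$ satisfies an LDP at speed $\ve^{-2}$, with any rate function.
\end{tm}

\begin{re}\label{re.general}
Under {\bf (A0)} and {\bf (A1)} alone, our proof gives the lower estimate with $I$ and the upper estimate with $I_{\rm cl}$. The drift in Theorem \ref{tm.ex} {\rm (ii)} is not real analytic. We do not know whether some LDP always holds for coefficients analytic in $(\ve,x)$.
\end{re}

We close this section with a discussion of earlier results. LDPs for pinned processes go back to Hsu \cite{hsu} for Riemannian Brownian bridges. Bailleul \cite{bai} and Inahama \cite{in2,in3} treated the strong H\"ormander case with a drift of order $\ve^2$. The fractional bridges of \cite{in4} are elliptic at the starting point. Corollary \ref{co.cl} contains the main theorem of \cite{in1}. It also contains that of \cite{in2} for coefficients as in {\bf (A0)}; the growth condition on $\sum_i(\nabla V_i)V_i$ is not stated there. In \cite{in2} the bracket condition is assumed everywhere, and a remark suggests that an extension to $V_0^0\not\equiv0$ is probably impossible. Theorem \ref{tm.ex} confirms this for the rate function $I_{\rm cl}$ and for general dependence on $\ve$. Theorem \ref{tm.main} shows that a fixed drift is no obstruction once the rate function is corrected.

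The bounds (\ref{bal.ineq}) were extended to $\ve$-dependent drifts and to marginals by De Marco and Friz \cite{df}, and recently to Wiener-Poisson functionals by Zhang \cite{zh}. In these works the limit is obtained when the two bounds coincide. We know of no earlier proof that the limit exists and equals $-\Lambda_{\rm reg}$ in general.

Several of our tools have classical origins. The measures $\mu^\ve$ and the cut-off arguments on $G\Omega$ are due to \cite{in1}. Polynomial bounds for the inverse Malliavin matrix go back to Kusuoka and Stroock \cite{ks}. Moment bounds for the logarithmic derivative of a density were used in the study of its positivity set \cite{hs,bc}. The exponential weights are those of Gaffney \cite{ga} and Davies \cite{da}. Lemma \ref{lm.access} is a quantitative accessibility theorem in the spirit of Krener \cite{kr}. The lower estimate rests on the submersion idea of \cite{bal,aks}, and our examples are modelled on the planar ones in \cite{bal}.

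%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries from rough path theory and quasi-sure analysis}

For a two-parameter function $Y$, set
\[
\|Y\|_{\al,m-B}=\Bigl(\iint_{0\le s<t\le1}\frac{|Y_{s,t}|^m}{|t-s|^{1+m\al}}\,ds\,dt\Bigr)^{1/m}.
\]
The space $G\Omega$ is the closure of the lifts of Lipschitz paths for the distance $\sum_{i=1,2}\|X^i-Y^i\|_{i\al,4m/i-B}$. We put
\[
N(X,Y)=\sum_{i=1,2}\|X^i-Y^i\|^{4m/i}_{i\al,4m/i-B},\qquad B_R(X)=\{Y\in G\Omega~|~N(Y,X)<R\},
\]
and ${\bf 1}=S_2(0)$. The Gaussian Sobolev norms are denoted by $\|\cdot\|_{q,r}$, where $r$ is the order of differentiability. The space of test functionals is ${\bf D}_\infty$, the $\cH$-derivative is $D$, and its adjoint is $D^*$. The following facts can be found in Sections 3--7 of \cite{in1}; see also \cite{fv,iw}.

\medskip\noindent
{\bf (F1)} $G\Omega$ is Polish and embeds continuously in the H\"older geometric rough path space of exponent $\al-1/(4m)$. If $\al'>\al$ and $(\al',m)$ satisfies (\ref{am.eq}), then bounded subsets of $G\Omega^B_{\al',4m}$ are precompact in $G\Omega$. The Young translation $(g,X)\mapsto T_gX$ is Lipschitz on bounded subsets of $\cH\times G\Omega$.

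\medskip\noindent
{\bf (F2)} The dyadic lift $W=S_2(w)$ is defined outside a slim set and is $\infty$-quasi-continuous. It satisfies $S_2(\ve w+g)=T_g(\ve W)$ for $g\in\cH$. For each $X\in G\Omega$, the functional $N(\ve W,X)$ lies in the Wiener chaos of order at most $4m$, and its Sobolev norms are bounded in $\ve\in(0,1]$.

\medskip\noindent
{\bf (F3)} The laws of $\ve W$ satisfy an LDP on $G\Omega$. The good rate function $I_{\rm Sch}$ equals $\|h\|_{\cH}^2/2$ at $S_2(h)$, $h\in\cH$, and is infinite elsewhere.

\medskip\noindent
{\bf (F4)} Multiply the coefficients of (\ref{sde.eq}) by a function in $C_c^\infty(\R^n)$ which equals $1$ on $\{|x|\le\varrho\}$. Let $\Phi^\varrho_\ve(X)$ be the solution path of the resulting rough differential equation driven by $X$. As a map into $C^{\beta-H}([0,1],\R^n)$, $\beta\le\al-1/(4m)$, it is continuous in $(\ve,X)$, and Lipschitz on bounded sets of $X$ uniformly in $\ve$. By uniqueness and the Wong-Zakai theorem, $\Phi_\ve^\varrho(\ve W)=y^\ve$ a.s.\ on $\{\|\Phi_\ve^\varrho(\ve W)\|_\infty<\varrho\}$. Likewise, $\Phi_\ve^\varrho(S_2(h))=\phi^\ve(h)$ if either side has sup-norm less than $\varrho$.

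\medskip\noindent
{\bf (F5)} Let $F\in{\bf D}_\infty(\R^{n'})$ be non-degenerate and $G\in{\bf D}_\infty$. Then $y\mapsto\E[G\,\delta_y(F)]$ is the continuous density of the measure $\E[G;F\in\,\cdot\,]$. By Sugita's theorem \cite{su}, $\E[G\,\delta_y(F)]$ is the integral of a quasi-continuous modification of $G$ against a finite measure which charges no slim set.

\medskip
By {\bf (F3)}, $S_2$ maps closed balls of $\cH$ onto compact sets. Therefore, for a bounded sequence in $\cH$, weak convergence, uniform convergence and convergence of the lifts are equivalent. If $h_j\to h$ weakly, then $\|h_j\|^2_{\cH}=\|h\|^2_{\cH}+\|h_j-h\|^2_{\cH}+o(1)$. It follows that
\begin{equation}\label{env.eq}
I(X)=\inf\Bigl\{\liminf_{j\to\infty}\frac12\|h_j\|_{\cH}^2~\Big|~h_j\in\cR,\ S_2(h_j)\to X\Bigr\}.
\end{equation}
In other words, $I$ is the lower semicontinuous envelope of the energy restricted to $S_2(\cR)$. In particular $\inf I=\Lambda_{\rm reg}$, and $I$ is good because $I\ge I_{\rm Sch}$.

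%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates of weighted densities}

In Sections 4--6 we assume {\bf (A0)} and {\bf (A1)}. The constants $c,C,l>0$ do not depend on $\ve$ and may change from line to line. By continuity, there are $\ve_0\in(0,1/2]$ and $r_0,c_0>0$ such that
\begin{equation}\label{hor.ineq}
\max_{Z\in\Sigma^\ve_{k_0}}|\la v,Z(x)\ra|\ge c_0\qquad(|v|=1,\ |x-a|\le r_0,\ 0\le\ve\le\ve_0).
\end{equation}
From now on $\ve\le\ve_0$.

We shall vary both the starting point and the speed of the drift. For $\zeta=(x,\tau)$ with $|x-a|\le r_0$ and $1/2\le\tau\le1$, let $y^{\ve,\zeta}$ solve (\ref{sde.eq}) with initial value $x$ and drift $\tau V_0^\ve$. Put $F=F^{\ve,\zeta}=\Pi y_1^{\ve,\zeta}$. Under {\bf (A0)} the It\^o coefficients have bounded derivatives of all orders $\geq 1$. So $F$ is smooth in $\zeta$, and the Sobolev norms of $F$ and $\partial_\zeta F$ are bounded in $(\ve,\zeta)$.

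A family of Wiener functionals indexed by $(\ve,\zeta)$ is called {\it tame} if each of its Sobolev norms is bounded by some $C\ve^{-l}$, uniformly in $\zeta$. Tameness is preserved by sums, products, $D$ and $D^*$. The next lemma is essentially contained in \cite{ks}. We include a proof because we need the uniformity.

\begin{lm}\label{lm.ks}
The inverse $(\gamma^{ij})$ of the Malliavin covariance matrix of $F^{\ve,\zeta}$ is tame.
\end{lm}

\Proof
It suffices to bound the moments of the inverse of the smallest eigenvalue of the covariance matrix by $C\ve^{-l}$. Projection does not decrease this eigenvalue, so we may take $n'=n$.

Let $J_t$ be the Jacobian process of $y=y^{\ve,\zeta}$. For a unit vector $v$ and a vector field $Z$, set $Q_Z(t)=\la v,J_t^{-1}Z(y_t)\ra$. The covariance matrix is $\ve^2J_1\sigma J_1^*$, where $\la v,\sigma v\ra=\sum_{i=1}^d\int_0^1Q_{V_i}^2dt$. By It\^o's formula,
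\[
dQ_Z=\ve\sum_{i=1}^dQ_{[V_i,Z]}\,dw^i+Q_{Z'}\,dt,\qquad Z'=\tau[V_0^\ve,Z]+\frac{\ve^2}2\sum_{i=1}^d[V_i,[V_i,Z]].
\]
If $Z$ is an iterated bracket, all moments of $\sup_t|Q_Z(t)|$ are bounded uniformly in $(\ve,\zeta,v)$. Hence Norris' lemma (Lemma 2.3.2 of \cite{nu}) gives, for every $q$ and $0<s\le1$,
\begin{equation}\label{norris.ineq}
\PP\Bigl(\int_0^1Q_Z^2\,dt<s^9,\ \int_0^1\bigl(Q_{Z'}^2+\ve^2\textstyle\sum_iQ_{[V_i,Z]}^2\bigr)dt\ge s\Bigr)\le C_qs^q.
\end{equation}

Call $Z$ {\it controlled} if there are $b,l>0$ such that, for every $q$ and uniformly in $(\ve,\zeta,v)$,
\[
\PP\Bigl(\la v,\sigma v\ra<s,\ \int_0^1Q_Z^2\,dt\ge s^b\Bigr)\le C_qs^q\qquad(0<s\le\ve^l).
\]
The fields $V_1,\ldots,V_d$ are controlled. A linear combination of controlled fields with coefficients of size $O(1/\ve)$ is controlled, as one sees by halving $b$ and enlarging $l$. If $Z$ is controlled, then so are $Z'$ and $\ve[V_i,Z]$ by (\ref{norris.ineq}). Hence so are $[V_i,Z]$, $[V_i,[V_i,Z]]$ and finally $[V_0^\ve,Z]$. Thus every $Z\in\Sigma^\ve_{k_0}$ is controlled.

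By (\ref{hor.ineq}), one of these fields has $|Q_Z(0)|\ge c_0$. The $1/3$-H\"older norm of $Q_Z$ has bounded moments of all orders, so $\PP(\int_0^1Q_Z^2dt<s^b)\le C_qs^q$. We conclude that $\sup_v\PP(\la v,\sigma v\ra<s)\le C_qs^q$ for $s\le\ve^l$ and every $q$. Now cover the unit sphere by $O(s^{-2n})$ balls of radius $s^2$ and use $\PP(\|\sigma\|>1/s)\le C_qs^q$. After enlarging $l$, the same bound follows for the probability that the smallest eigenvalue of $\sigma$ is less than $s$. As $J_1^{-1}$ has bounded moments, this proves the lemma.
\QED

Set $u_i=\sum_j\gamma^{ij}DF^j$, which is tame. The integration by parts formula reads
\begin{equation}\label{ibp.eq}
\E[G\,\partial_i\varphi(F)]=\E[\varphi(F)D^*(Gu_i)],\qquad D^*(Gu_i)=G\,D^*u_i-\la DG,u_i\ra_{\cH}.
\end{equation}
Let $\varphi\in C_c^\infty(\R^{n'})$ be a probability density. Then $\varphi=\partial_1\cdots\partial_{n'}\varphi_0$ with $0\le\varphi_0\le1$. Using (\ref{ibp.eq}) $n'$ times, we obtain
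\begin{equation}\label{sup.ineq}
|\E[G\,\varphi(F-y)]|\le C\ve^{-l}\|G\|_{2,n'}\qquad(G\in{\bf D}_\infty),
\end{equation}
uniformly in $\zeta$, $y$ and $\varphi$. By {\bf (F5)} the same bound holds for $\E[G\,\delta_y(F)]$.

By a {\it potential} we mean a bounded continuous function $U:[0,1]\times\R^d\to[0,\infty)$ whose derivatives of all orders in the second variable are bounded and continuous. We associate with it
\[
\cU(w)=\int_0^1U(t,w_t)\,dt,\qquad p_U^\ve(\zeta,y)=\E\bigl[e^{-\cU(\ve w)/\ve^2}\delta_y(F^{\ve,\zeta})\bigr].
\]

\begin{pr}\label{pr.lip}
For every potential $U$ and every $k\in{\bf N}_+$, there are $C,l>0$ such that $(p_U^\ve)^{1/(2k)}$ is Lipschitz continuous in $(\zeta,y)$ with constant $C\ve^{-l}$.
\end{pr}

\Proof
Put $G=e^{-\cU(\ve w)/\ve^2}$. Then $0<G\le1$ and $DG=G\,\Xi$, where $\Xi=-\ve^{-2}D[\cU(\ve w)]$. Both $G$ and $\Xi$ are tame. For $\varphi$ as above, set $P(\zeta,y)=\E[G\,\varphi(F-y)]$. Let $\partial$ be the derivative in one coordinate of $(\zeta,y)$ and put $A_i=\partial(F^i-y^i)$. By (\ref{ibp.eq}),
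\[
\partial P=\E[G\,\varphi(F-y)H],\qquad H=\sum_i\bigl\{D^*(A_iu_i)-A_i\la\Xi,u_i\ra_{\cH}\bigr\}.
\]
The functional $H$ is tame and does not depend on $y$ or $\varphi$. We apply H\"older's inequality for the measure $G\,\varphi(F-y)\,d\PP$, and then (\ref{sup.ineq}) to $GH^{2k}$:
\[
|\partial P|\le P^{1-\frac1{2k}}\,\E[GH^{2k}\varphi(F-y)]^{\frac1{2k}}\le C\ve^{-l}P^{1-\frac1{2k}}.
\]
So $(P+s)^{1/(2k)}$ is $C\ve^{-l}$-Lipschitz for every $s>0$, uniformly in $s$ and $\varphi$. Let $s\searrow0$ and let $\varphi$ tend to $\delta_0$.
\QED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two estimates involving the skeleton ODE}

\subsection{An estimate of Davies-Gaffney type}

To keep track of the driving path, we add it to the state. On $\R^n\times\R^d\ni Y=(y,z)$, define $\hat V_0=(\tau V_0^\ve,0)$ and $\hat V_i=(V_i,{\bf e}_i)$, where $1/2\le\tau\le1$ and $\{{\bf e}_i\}$ is the standard basis of $\R^d$. Let $Y_t=(y_t,z_t)$ be the diffusion with generator $\hat{\cal L}=(\ve^2/2)\sum_{i=1}^d\hat V_i^2+\hat V_0$, so that $z_t=z_0+\ve w_t$. A potential is regarded as a function of $(t,Y)$ through $z$. For compact sets $A,B\subset\R^{n+d}$, define
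\[
\cC(A,B)=\inf\int_0^1\Bigl\{\frac12|u_t|^2+U(t,\xi_t)\Bigr\}dt.
\]
The infimum is over all $u\in L^2([0,1],\R^d)$ and all solutions of
\begin{equation}\label{ext.eq}
\dot\xi_t=\hat V_0(\xi_t)+\sum_{i=1}^du^i_t\hat V_i(\xi_t)
\end{equation}
with $\xi_0\in A$ and $\xi_1\in B$. Lebesgue measure is denoted by $|\cdot|$.

\begin{pr}\label{pr.dg}
There is a constant $C$, independent of $\ve,\tau,U,A,B$, such that
\[
\int_A\E_Y\Bigl[e^{-\ve^{-2}\int_0^1U(t,Y_t)dt}\,;\,Y_1\in B\Bigr]dY\le C\,|A|^{1/2}|B|^{1/2}\,e^{-(\ve^{-2}-1)\,\cC(A,B)}.
\]
\end{pr}

\Proof
Fix a finite $M$ with $0<M<\cC(A,B)$, or take $M=0$ if $\cC(A,B)=0$. For $L>0$, put $\Psi=M\wedge(L\,{\rm dist}(\,\cdot\,,B))$ and
\[
\psi(t,Y)=\inf\Bigl\{\int_t^1\bigl(\tfrac12|u_s|^2+U(s,\xi_s)\bigr)ds+\Psi(\xi_1)~\Big|~\xi\mbox{ solves (\ref{ext.eq})},\ \xi_t=Y\Bigr\}.
\]
Then $0\le\psi\le M+\|U\|_\infty$. We fix $L$ so large that $\psi(0,\,\cdot\,)\ge M$ on $A$. This is possible: otherwise there would be trajectories from $A$ of cost less than $M$ which end within $M/L$ of $B$, for arbitrarily large $L$. A weak limit of their controls would give $\cC(A,B)\le M$.

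In the definition of $\psi$, only controls in a fixed ball of $L^2$ matter. Their flows are uniformly Lipschitz, so $\psi$ is Lipschitz in $Y$, uniformly in $t$. They also satisfy $|\xi_{t+s}-Y|\le C'(1+|Y|)\int_t^{t+s}(1+|u_r|)dr$. Insert this in the dynamic programming principle
\[
\psi(t,Y)=\inf\Bigl\{\int_t^{t+s}\bigl(\tfrac12|u_r|^2+U(r,\xi_r)\bigr)dr+\psi(t+s,\xi_{t+s})\Bigr\}.
\]
Taking $u=0$ for one inequality and completing the square for the other, we get $|\psi(t+s,Y)-\psi(t,Y)|\le C''(1+|Y|)^2s$. Thus $\psi$ is locally Lipschitz, with derivatives of polynomial growth. At a point of differentiability, use the constant control $u^i=-\hat V_i\psi(t,Y)$ in the same principle and let $s\searrow0$. This gives
\begin{equation}\label{hj.ineq}
\partial_t\psi+\hat V_0\psi-\frac12\sum_{i=1}^d(\hat V_i\psi)^2+U\ge0\qquad\mbox{a.e.}
\end{equation}

Let $g\in C_c^\infty(\R^{n+d})$ with ${\bf 1}_B\le g\le1$, and set
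\[
f(t,Y)=\E\bigl[g(Y_1)e^{-\ve^{-2}\int_t^1U(s,Y_s)ds}\,\big|\,Y_t=Y\bigr].
\]
This is a classical solution of $\partial_tf+\hat{\cal L}f=\ve^{-2}Uf$. By It\^o's formula, $\E[(1+|Y_1|^2)^{-q}\,|\,Y_t=Y]\le C_q(1+|Y|^2)^{-q}$ for all $q$, and the derivatives of the stochastic flow have bounded moments. Hence $f$ and its derivatives which occur below decrease faster than any power of $|Y|$. This justifies the following integrations by parts.

Put $\kappa=1-\ve^2$ and $\omega=e^{2\kappa\psi/\ve^2}$. For $1\le i\le d$,
\begin{align*}
-\ve^2\int\omega f\,\hat V_i^2f
&=\int\omega\Bigl\{\ve^2(\hat V_if)^2+2f\,\hat V_if\,\Bigl(\kappa\hat V_i\psi+\frac{\ve^2}2\dv\hat V_i\Bigr)\Bigr\}\\
&\ge-\ve^{-2}\int\omega f^2\Bigl(\kappa\hat V_i\psi+\frac{\ve^2}2\dv\hat V_i\Bigr)^2\\
&\ge-\int\omega f^2\Bigl\{\frac\kappa{\ve^2}(\hat V_i\psi)^2+\frac14(\dv\hat V_i)^2\Bigr\}.
\end{align*}
The last step is convexity of the square, as $\kappa+\ve^2=1$. For the drift,
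\[
-2\int\omega f\,\hat V_0f=\int\omega f^2\Bigl(\frac{2\kappa}{\ve^2}\hat V_0\psi+\dv\hat V_0\Bigr).
\]
The divergences are bounded and $U\ge\kappa U$. Therefore, by (\ref{hj.ineq}),
\[
\frac d{dt}\int\omega f^2\ge\int\omega f^2\Bigl\{\frac{2\kappa}{\ve^2}\Bigl(\partial_t\psi+\hat V_0\psi-\frac12\sum_{i=1}^d(\hat V_i\psi)^2+U\Bigr)-C\Bigr\}\ge-C\int\omega f^2,
\]
where $C$ depends only on the divergences. By Gronwall's and Schwarz's inequalities,
\[
\int_Af(0,Y)\,dY\le C\,|A|^{1/2}e^{-\kappa M/\ve^2}\Bigl(\int e^{2\kappa\Psi/\ve^2}g^2\Bigr)^{1/2}.
\]
Let $g$ decrease to ${\bf 1}_B$. Since $\Psi=0$ on $B$, the last factor tends to $|B|^{1/2}$. Finally let $M\nearrow\cC(A,B)$.
\QED

\subsection{Balls reached by regular controls}

For $u\in L^2([0,\eta],\R^d)$, let $E^\ve_\eta(u)\in\R^n$ be the value at time $\eta$ of the solution of (\ref{ode.eq}) with $\dot h=u$.

\begin{lm}\label{lm.access}
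There are $K,C,\eta_0>0$ with the following property. For $0\le\ve\le\ve_0$ and $0<\eta\le\eta_0$, there is a point $x_\eta$ with $|x_\eta-a|\le C\eta$ such that every $x$ with $|x-x_\eta|\le2\eta^K$ equals $E_\eta^\ve(u)$ for some $u$ with $\|u\|_{L^2}\le2\sqrt\eta$ and with $DE^\ve_\eta(u)$ surjective.
\end{lm}

\Proof
We first construct one control $\bar u$ with values in $\{{\bf e}_0,{\bf e}_1,\ldots,{\bf e}_d\}$, where ${\bf e}_0=0$. The corresponding velocities are $Z_0=V_0^\ve$ and $Z_j=V_0^\ve+V_j$. Let ${\cal B}$ be the set of brackets $[Z_{j_1},[\cdots[Z_{j_k},V_i]\cdots]]$ with $1\le i\le d$ and $0\le k\le k_0$. Along the trajectory of such a control, with Jacobian $J_t$, put $Q_Z(t)=J_t^{-1}Z(\phi_t)$. While the control equals ${\bf e}_j$, we have $\dot Q_Z=Q_{[Z_j,Z]}$. The elements of $\Sigma^\ve_{k_0}$ are fixed linear combinations of those of ${\cal B}$. So, by (\ref{hor.ineq}), there are $L\ge1$ and $c_1>0$ such that, for small times and all these controls, the functions $Q_Z$ $(Z\in{\cal B})$ are bounded by $L$, are $L$-Lipschitz, and satisfy
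\begin{equation}\label{span.ineq}
\max_{Z\in{\cal B}}|\la v,Q_Z(t)\ra|\ge c_1\qquad(|v|=1).
\end{equation}
We take $\eta$ so small that $\eta^2\le c_1\wedge(8L)^{-1}$.

Suppose that the control has been chosen up to time $t$, and that $|\la v,Q_{[Z_j,Z]}(t)\ra|\ge s$ for some $s\le\eta^2$, where $Z,[Z_j,Z]\in{\cal B}$. If we continue with ${\bf e}_j$ for the time $s/(2L)$, then $\la v,Q_Z\ra$ changes by at least $s^2/(4L)$. Thus, either without continuing or after this continuation, $|\la v,Q_Z\ra|\ge s^2/(8L)\ge s^3$ at the current time. Start from (\ref{span.ineq}) with $s=\eta^2$ and remove the brackets one by one. After an additional time of at most $k_0\eta^2$, we reach a time $t'$ at which
\[
|\la v,Q_{V_i}(t')\ra|\ge s_*:=\eta^{2\cdot3^{k_0}}\qquad\mbox{for some $1\le i\le d$}.
\]

We perform this procedure $n$ times in succession. Each time we choose the unit vector $v$ orthogonal to the vectors $Q_{V_i}(t')$ already obtained. The total time is at most $nk_0\eta^2\le\eta$, and we set $\bar u=0$ on the rest of $[0,\eta]$. The $n$ vectors obtained are bounded by $L$, and their determinant has modulus at least $s_*^n$. So, for every unit vector $v$, one of them has a scalar product with $v$ of modulus at least $cs_*^n$. By Lipschitz continuity,
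\[
\sum_{i=1}^d\int_0^\eta\la v,Q_{V_i}(t)\ra^2dt\ge c\,s_*^{3n}.
\]
Since $DE_\eta^\ve(\bar u)u=J_\eta\sum_i\int_0^\eta Q_{V_i}(t)u^i_t\,dt$, this derivative has a right inverse $\Gamma$ with $\|\Gamma\|\le\eta^{-K_1}$, for a constant $K_1\ge1$.

Put $x_\eta=E_\eta^\ve(\bar u)$, $K=2K_1+1$ and $f(\xi)=E^\ve_\eta(\bar u+\Gamma\xi)$ for $|\xi|\le4\eta^K$. For small $\eta$ we have $\|\Gamma\xi\|_{L^2}\le\sqrt\eta$, and also $\|\bar u\|_{L^2}\le\sqrt\eta$. By Gronwall's inequality, $D^2E^\ve_\eta$ is bounded on the unit ball of $L^2$, uniformly in $\ve$ and $\eta$. Hence $\|Df(\xi)-{\rm Id}\|\le C\eta^{-2K_1}|\xi|\le1/2$. So $Df(\xi)$ is invertible, and by the contraction mapping theorem the image of $f$ contains the closed ball of radius $2\eta^K$ around $x_\eta$.
\QED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of large deviations}

The two estimates of Theorem \ref{tm.main} (i) are proved in Subsections \ref{ss.low} and \ref{ss.up}. Taking $A=G\Omega$ gives the limit of $\ve^2\log p^\ve$, and (ii) follows. Let us first deduce the other statements.

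\begin{demo}{{\it Proof of Theorem \ref{tm.pin}.}}
Choose $(\al,m)$ as in (\ref{am.eq}) with $\beta\le\al-1/(4m)$. Given $M>0$, take $\varrho$ such that $\|\phi^0(h)\|_\infty<\varrho$ whenever $\|h\|_{\cH}^2/2\le M+\Lambda_{\rm reg}$. By {\bf (F4)}, $\Phi^\varrho_\ve\to\Phi_0^\varrho$ uniformly on compact sets, jointly continuously. So the contraction principle, in its version for maps depending on $\ve$ used in Section 7 of \cite{in1}, gives an LDP for $(\Phi_\ve^\varrho)_*\hat\mu^\ve$. Its rate function $J^\varrho$ satisfies $J^\varrho\wedge M=J\wedge M$.

The quasi-continuous function
\[
\bigl(\varrho-\|\Phi_\ve^\varrho(\ve W)\|_\infty\bigr)^+\,\|\tilde y^\ve-\Phi_\ve^\varrho(\ve W)\|_\infty
\]
vanishes almost surely, hence quasi-surely. Therefore $\tilde y^\ve=\Phi_\ve^\varrho(\ve W)$ holds $\hat\theta^\ve$-a.s.\ outside the event $\{\|\Phi^\varrho_\ve(\ve W)\|_\infty\ge\varrho\}$. By the LDP just obtained, this event has $\hat\theta^\ve$-probability at most $e^{-(M-o(1))/\ve^2}$. Letting $M\to\infty$ proves the theorem.
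\QED

\begin{demo}{{\it Proof of Corollary \ref{co.cl}.}}
We have $I=I_{\rm cl}$ if and only if $\Delta=0$ on $\cK$, that is, if and only if {\bf (A2)$'$} holds. Since the rate function of an LDP is unique, (i) follows.

If $V_1(a),\ldots,V_d(a)$ span $\R^n$, every control is regular. If $V_0^0\equiv0$, we use the retracing argument of \cite{in2}. Let $h\in\cK$. On $[0,\eta]$ take a control given by Lemma \ref{lm.access} with $\ve=0$. Run it backwards on $[\eta,2\eta]$, which brings the solution back to $a$. On $[2\eta,1]$ follow $h$, linearly reparametrized. The resulting path lies in $\cR$. As $\eta\searrow0$ it converges to $h$ uniformly and its norm converges to $\|h\|_{\cH}$, so it converges in $\cH$.
\QED

\subsection{Proof of Theorem \ref{tm.main} {\rm (i)}: Lower estimate}\label{ss.low}

In view of (\ref{env.eq}), it is enough to prove the following.

\begin{pr}\label{pr.low}
If $h\in\cR$ and $O$ is an open set containing $S_2(h)$, then
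\[
\liminf_{\ve\searrow0}\ve^2\log\mu^\ve(O)\ge-\|h\|_{\cH}^2/2.
\]
\end{pr}

\Proof
Fix $\varrho>\|\phi^0(h)\|_\infty$ and write $\Phi_\ve=\Phi_\ve^\varrho$. Choose $R>0$ such that $B_{3R}(S_2(h))\subset O$ and such that, for small $\ve$, $\|\Phi_\ve(X)\|_\infty<\varrho$ on $B:=B_R(S_2(h))$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$. Apply {\bf (F5)} to $G=\chi(N(\ve W,S_2(h)))$ and use {\bf (F4)}. This gives
\begin{equation}\label{low1.ineq}
\mu^\ve(O)\ge\limsup_{\varphi\to\delta_0}\E\bigl[{\bf 1}_B(\ve W)\,\varphi(\Pi\Phi_\ve(\ve W)_1-a')\bigr],
\end{equation}
where $\varphi$ runs over smooth probability densities whose supports shrink to $0$.

Let $\Gamma:\R^{n'}\to\cH$ be a right inverse of the derivative of $k\mapsto\Pi\phi^0(k)_1$ at $h$. Set
\[
g_\xi=h+\Gamma\xi,\qquad f_{\ve,X}(\xi)=\Pi\Phi_\ve(T_{g_\xi}X)_1-a'.
\]
Then $f_{0,{\bf 1}}(\xi)=\xi+o(|\xi|)$. Fix a small $r>0$. By {\bf (F1)} and {\bf (F4)}, there are a neighborhood $O'$ of ${\bf 1}$ and $L>0$ with the following properties for small $\ve$ and $X\in O'$. On the ball $\{|\xi|\le r\}$, we have $T_{g_\xi}X\in B$ and $|f_{\ve,X}(\xi)-\xi|\le r/2$, and $f_{\ve,X}$ is $L$-Lipschitz. By Brouwer's theorem, the image of this ball under $f_{\ve,X}$ contains the ball of radius $r/2$ around $0$. An $L$-Lipschitz map increases volume by a factor of at most $L^{n'}$. Hence
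\begin{equation}\label{low2.ineq}
\int_{|\xi|\le r}\varphi(f_{\ve,X}(\xi))\,d\xi\ge L^{-n'}\qquad\mbox{if ${\rm supp}\,\varphi\subset\{|y|\le r/2\}$}.
\end{equation}

By the Cameron-Martin formula, for each $\xi$ the expectation in (\ref{low1.ineq}) equals
\[
\E\Bigl[{\bf 1}_B(T_{g_\xi}(\ve W))\,\varphi(f_{\ve,\ve W}(\xi))\exp\Bigl(-\frac{\la g_\xi,w\ra}\ve-\frac{\|g_\xi\|_{\cH}^2}{2\ve^2}\Bigr)\Bigr].
\]
We average over $|\xi|\le r$ and keep only the event on which $\ve W\in O'$ and $\sup_{|\xi|\le r}|\la g_\xi,w\ra|\le\ve^{-1/2}$. Its probability tends to $1$. By (\ref{low2.ineq}), for small $\ve$,
\[
\mu^\ve(O)\ge c\,\exp\Bigl(-\ve^{-3/2}-\sup_{|\xi|\le r}\frac{\|g_\xi\|_{\cH}^2}{2\ve^2}\Bigr).
\]
Let $\ve\searrow0$ and then $r\searrow0$.
\QED

\subsection{Proof of Theorem \ref{tm.main} {\rm (i)}: Upper estimate}\label{ss.up}

The next proposition is the heart of the paper. It needs neither {\bf (A2)} nor {\bf (A2)$'$}. We write $\zeta_0=(a,1)$.

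\begin{pr}\label{pr.key}
Let $U$ be a potential, $0<M<\infty$ and $0<\delta\le1$. The following holds for all sufficiently small $\ve$. If $p_U^\ve(\zeta_0,a')\ge e^{-M/\ve^2}$, then there exists $h\in\cR^\ve$ with
\[
\|h\|_{\cH}^2/2+\cU(h)\le M+\delta.
\]
\end{pr}

\Proof
Let $K$ and $x_\eta$ be as in Lemma \ref{lm.access}. Set
\[
K'=(K+1)n'+\frac{Kn+d}2,\qquad\delta'=\frac\delta{2K'},\qquad\eta=e^{-\delta'/\ve^2},\qquad\tau=1-\eta.
\]
Choose $k\in{\bf N}_+$ with $M/(2k)<\delta'$. Then $\ve^{-l}\eta=o(e^{-M/(2k\ve^2)})$ for every $l$. So Proposition \ref{pr.lip} yields
\begin{equation}\label{flat.ineq}
p_U^\ve((x,\tau),y)\ge2^{-2k}e^{-M/\ve^2}\qquad(|x-x_\eta|\le\eta^K,\ |y-a'|\le\eta^{K+1}).
\end{equation}

We apply Proposition \ref{pr.dg}, with this $\tau$, to the sets
\begin{align*}
A&=\{(x,z)~|~|x-x_\eta|\le\eta^K,\ |z|\le\eta\},\\
B&=\{Y=(y,z)~|~|\Pi y-a'|\le\eta^{K+1},\ |Y|\le\varrho\}.
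\end{align*}
Here $\varrho$ is a constant, independent of $\ve$, such that $\PP_Y(|Y_1|>\varrho)\le e^{-(M+1)/\ve^2}$ for $Y\in A$. It exists by the exponential martingale inequality, because $\log(1+|Y_t|^2)$ has a bounded drift and quadratic variation at most $C\ve^2t$.

If $|z|\le\eta$, then $|\cU(z+\ve w)-\cU(\ve w)|\le C\eta=o(\ve^2)$. Hence, by (\ref{flat.ineq}), for $Y=(x,z)\in A$,
\begin{align*}
\E_Y\Bigl[e^{-\ve^{-2}\int_0^1U(t,Y_t)dt}\,;\,Y_1\in B\Bigr]
&\ge\frac12\int_{|y-a'|\le\eta^{K+1}}p_U^\ve((x,\tau),y)\,dy-e^{-(M+1)/\ve^2}\\
&\ge c\,\eta^{(K+1)n'}e^{-M/\ve^2}.
\end{align*}
In the last step we used $(K+1)n'\delta'\le1/2$. Since $|A|=c\,\eta^{Kn+d}$ and $|B|\le C$, Proposition \ref{pr.dg} gives
\[
e^{(\ve^{-2}-1)\,\cC(A,B)}\le C\,\eta^{-K'}e^{M/\ve^2},\qquad\mbox{that is,}\qquad\cC(A,B)\le M+\frac\delta2+o(1).
\]
For $g\in\cH$, let $\Theta_g$ be the time-one flow map of (\ref{ode.eq}) with control $g$ and drift $\tau V_0^\ve$. We have found $(x,z)\in A$ and $g\in\cH$ such that
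\[
\|g\|_{\cH}^2/2+\cU(z+g)\le M+3\delta/4,\qquad|\Pi\Theta_g(x)-a'|\le\eta^{K+1}.
\]

Now we correct both ends. Choose $y'\in\R^n$ with $\Pi y'=a'$ and $|y'-\Theta_g(x)|\le\eta^{K+1}$, and put $x'=\Theta_g^{-1}(y')$. By Gronwall's inequality, $\Theta_g^{-1}$ has a Lipschitz constant which depends only on $M$ and the coefficients. So $|x'-x|\le\eta^K$, and thus $|x'-x_\eta|\le2\eta^K$. Lemma \ref{lm.access} provides $u$ with $E_\eta^\ve(u)=x'$, $\|u\|_{L^2}\le2\sqrt\eta$ and $DE_\eta^\ve(u)$ surjective. Define
\[
h_t=\int_0^tu_s\,ds\quad(0\le t\le\eta),\qquad h_t=h_\eta+g_{(t-\eta)/\tau}\quad(\eta\le t\le1).
\]
The flow of (\ref{ode.eq}) driven by $h$ over $[\eta,1]$ is exactly $\Theta_g$; this is why the factor $\tau$ was put in front of the drift. Hence $\phi^\ve(h)_1=y'$. Variations of $h$ on $[0,\eta]$ already give a surjective derivative, since $\Theta_g$ is a diffeomorphism. Therefore $h\in\cR^\ve$. Finally, $\|h\|_{\cH}^2\le4\eta+\|g\|_{\cH}^2/\tau$ and $\|h-z-g\|_\infty\le C\sqrt\eta$. This proves the asserted bound for small $\ve$.
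\QED

We now prove the upper estimate in three steps.

\medskip
{\bf [Step 1]} We show exponential tightness. Let $\chi:\R\to[0,1]$ be smooth with bounded derivatives, and let $X\in G\Omega$. The functional $\chi(N(\ve W,X))$ and its derivatives vanish unless $N(\ve W,X)\in{\rm supp}\,\chi$. So {\bf (F2)}, {\bf (F5)}, (\ref{sup.ineq}) and Schwarz's inequality give
\begin{equation}\label{cut.ineq}
\int\chi(N(Y,X))\,\mu^\ve(dY)\le C\ve^{-l}\,\PP\bigl(N(\ve W,X)\in{\rm supp}\,\chi\bigr)^{1/4}.
\end{equation}
Take $\al'>\al$ such that $(\al',m)$ satisfies (\ref{am.eq}), and let $N'$ be the corresponding function. By {\bf (F1)}, the closure $K_R$ of $\{N'(\,\cdot\,,{\bf 1})\le2R\}$ in $G\Omega$ is compact. Using (\ref{cut.ineq}) for $\al'$, we get $\mu^\ve(K_R^c)\le C\ve^{-l}\,\PP(N'(\ve W,{\bf 1})\ge R)^{1/4}$. By {\bf (F3)}, $\limsup_{\ve\searrow0}\ve^2\log\mu^\ve(K_R^c)\to-\infty$ as $R\to\infty$.

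\medskip
{\bf [Step 2]} We show that, for every $X\in G\Omega$,
\begin{equation}\label{loc.ineq}
\ell(X):=-\lim_{R\searrow0}\limsup_{\ve\searrow0}\ve^2\log\mu^\ve(B_R(X))\ge I(X).
\end{equation}
By (\ref{cut.ineq}) and {\bf (F3)}, $\ell(X)\ge I_{\rm Sch}(X)/4$. So we may assume that $X=S_2(h)$ with $h\in\cH$ and that $\ell(X)<\infty$. Take any $M>\ell(X)$. For $j\in{\bf N}_+$, consider the potential
\[
U_j(t,z)=j\,\frac{|z-h_t|^2}{1+|z-h_t|^2}.
\]
By {\bf (F5)}, $p^\ve_{U_j}(\zeta_0,a')=\int\exp(-\cU_j(Y^1_{0,\cdot})/\ve^2)\,\mu^\ve(dY)$. The function $Y\mapsto\cU_j(Y^1_{0,\cdot})$ is continuous and vanishes at $X$. Restricting the integral to $B_R(X)$ and letting $R\searrow0$, we find
\[
\limsup_{\ve\searrow0}\ve^2\log p_{U_j}^\ve(\zeta_0,a')\ge-\ell(X)>-M.
\]
By Proposition \ref{pr.key}, there are $\ve_j<1/j$ and $h_j\in\cR^{\ve_j}$ with
\[
\|h_j\|^2_{\cH}/2+\cU_j(h_j)\le M+1/j.
\]
The sequence $\{h_j\}$ is bounded in $\cH$ and converges to $h$ in Lebesgue measure. Hence it converges weakly. By Gronwall's inequality and weak convergence, $\phi^{\ve_j}(h_j)\to\phi^0(h)$ uniformly. So $h\in\cK$ and $I_{\rm cl}(X)\le M$. This proves $\ell\ge I_{\rm cl}$ in general, and (\ref{loc.ineq}) under {\bf (A2)$'$}.

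Assume {\bf (A2)} instead. For $k\in\cH$, put $\Upsilon_\ve(k)=k+\int_0^\cdot f^\ve(\phi^\ve(k)_s)\,ds$. Then $\Upsilon_\ve$ is differentiable and $\phi^\ve=\phi^0\circ\Upsilon_\ve$. By the chain rule, $\Upsilon_\ve$ maps $\cR^\ve$ into $\cR$. Also $\|\Upsilon_\ve(k)-k\|_{\cH}\le\|f^\ve\|_\infty$. Thus the paths $\Upsilon_{\ve_j}(h_j)\in\cR$ converge weakly to $h$, and their energy is at most $M+o(1)$. By (\ref{env.eq}), $I(X)\le M$. This proves (\ref{loc.ineq}).

\medskip
{\bf [Step 3]} A compact set can be covered by finitely many balls chosen according to (\ref{loc.ineq}), which gives the upper estimate for compact sets. For a closed set $A$, write $\mu^\ve(A)\le\mu^\ve(A\cap K_R)+\mu^\ve(K_R^c)$ and use Step 1. This completes the proof of Theorem \ref{tm.main}, and of the first assertion in Remark \ref{re.general}. \toy

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}

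In this section we prove Theorem \ref{tm.ex}. We write $\|\cdot\|_q$ for the $L^q$-norm in the time variable and $(\cdot,\cdot)$ for the $L^2$-product. We use the inequality of Sz.-Nagy \cite{na}: for $0\ne f\in H^1(\R)$,
\begin{equation}\label{nagy.ineq}
\nu(f)\,\|\dot f\|_2\ge\frac\pi2,\qquad\mbox{where }\ \nu(f)=\frac{\|f\|_2^2}{\|f\|_6^3}.
\end{equation}
The constant is sharp, with equality for $f=(\cosh t)^{-1/2}$.

\subsection{Proof of Theorem \ref{tm.ex} {\rm (i)}}

For $h=(h^1,h^2)$, put $f=\sin h^1$. Then $h\in\cK$ if and only if $h^1_1=0$ and $\|f\|_2^2+(f^3,\dot h^2)=0$. Such an $h$ is regular if and only if $f\not\equiv0$. So $\cK\setminus\cR$ consists of all paths of the form $(0,k)$. For $h\in\cR$, set $e=f^3/\|f^3\|_2$. The constraint becomes $(e,\dot h^2)=-\nu(f)$. Extending $f$ by zero and using (\ref{nagy.ineq}), we get
\begin{equation}\label{ex1.ineq}
\frac12\|h\|_{\cH}^2\ge\|\dot h^1\|_2\,\|\dot h^2\|_2\ge\|\dot f\|_2\,\nu(f)\ge\frac\pi2.
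\end{equation}

Let $h_j\in\cR$ converge weakly to $(0,k)$, and define $f_j$ and $e_j$ accordingly. Then $\nu(f_j)\le\|\dot h_j^2\|_2$ is bounded and $\|f_j\|_\infty\to0$. Hence $\|e_j\|_1\le\|f_j\|_\infty\,\nu(f_j)\to0$, and $e_j\to0$ weakly in $L^2$. It follows that
\[
\|\dot h_j^2-\dot k\|_2\ge|(e_j,\dot h^2_j-\dot k)|=\nu(f_j)+o(1).
\]
As in (\ref{ex1.ineq}), this gives $\Delta(0,k)\ge\pi/2$.

Conversely, take $g\in C_c^\infty((0,\infty))$ which nearly attains equality in (\ref{nagy.ineq}). After multiplying $g$ by a constant, we may assume $\|\dot g\|_2=\nu(g)$. For small $s>0$, put $f_s(t)=\sqrt s\,g(t/s)$ and $e_s=f_s^3/\|f_s^3\|_2$. Then $\|\dot f_s\|_2=\nu(f_s)=\nu(g)$. Define $h_s$ by
\[
h_s^1=\arcsin f_s,\qquad\dot h_s^2=\dot k-\{\nu(g)+(e_s,\dot k)\}\,e_s.
\]
Then $h_s\in\cR$. As $s\searrow0$, $h_s\to(0,k)$ weakly and $\|h_s-(0,k)\|^2_{\cH}/2\to\nu(g)^2$. Since $\nu(g)^2$ is as close to $\pi/2$ as we like, $\Delta(0,k)=\pi/2$. Taking $k=0$ and recalling (\ref{ex1.ineq}), we obtain $\Lambda_{\rm reg}=\pi/2$. Theorem \ref{tm.main} now gives the limit. \toy

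\subsection{Proof of Theorem \ref{tm.ex} {\rm (ii)}}

Let $\chi:\R\to[0,1]$ be smooth, supported in $(1,4)$ and equal to $1$ on $[2,3]$. Put $\ve_k=4^{-k^2}$ and
\[
b(\ve,s)=\ve^2+\sum_{j\ge1}\chi(4^js)\,(\ve_j^2-3\ve\ve_j).
\]
The series converges with all its derivatives, so $b\in C_b^\infty([0,1]\times\R)$. The supports of its terms are disjoint. Hence $b(\ve,s)$ is a convex combination of $\ve^2$ and one of the numbers $P_j(\ve)=\ve^2-3\ve\ve_j+\ve_j^2$. On $\R^3\ni(s,x,z)$, take
\[
V_1=\partial_s,\quad V_2=\partial_x,\quad V_3=\sin^3x\,\partial_z,\quad V_0^\ve=\{\sin^2x+b(\ve,s)\}\,\partial_z.
\]

First let $\ve=3\ve_k$. For every $j$, the ratio $\ve/\ve_j$ is at least $3$ or at most $1/3$. So $P_j(\ve)>0$ and $b(\ve,\,\cdot\,)>0$. If $h\in\cK^\ve$ and $f=\sin h^2$, then $|(f^3,\dot h^3)|>\|f\|_2^2$. As in (\ref{ex1.ineq}), $\|h\|_{\cH}^2/2\ge\pi/2$. Proposition \ref{pr.key} with $U=0$ therefore gives
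\begin{equation}\label{seq1.ineq}
\limsup_{k\to\infty}\,(3\ve_k)^2\log p^{3\ve_k}\le-\pi/2.
\end{equation}

Next we bound $p^\ve$ from below. Given $(w^1,w^2)$, the last component of $y_1^\ve$ is Gaussian. Let $\xi$ and $\xi'$ be independent standard Brownian bridges, and set
\[
\mathsf m=\int_0^1\{b(\ve,\ve\xi_t)+\sin^2(\ve\xi'_t)\}\,dt,\qquad\mathsf v=\ve^2\int_0^1\sin^6(\ve\xi_t')\,dt.
\]
By Fatou's lemma and the continuity of the density,
\begin{equation}\label{fatou.ineq}
p^\ve\ge\frac1{2\pi\ve^2}\,\E\bigl[(2\pi\mathsf v)^{-1/2}e^{-\mathsf m^2/(2\mathsf v)}\bigr].
\end{equation}
In particular $p^\ve>0$ for all $\ve$.

Now let $\ve=\ve_k$ with $k$ large. Then $b(\ve,\,\cdot\,)=-\ve^2$ on $[2\cdot4^{-k},3\cdot4^{-k}]$, and $|b(\ve,\,\cdot\,)|\le\ve^2$ on $(-\infty,3\cdot4^{-k}]$. Let $\gamma$ vanish at $0$ and $1$, equal $(5/2)\,4^{-k}$ on $[1/8,7/8]$, and be linear on the two remaining intervals. By the Cameron-Martin formula and Jensen's inequality, the event $\{\|\ve\xi-\gamma\|_\infty\le4^{-k}/2\}$ has probability at least $\frac12\exp(-C16^{-k}/\ve^2)$. On this event,
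\[
\lambda:=-\ve^{-2}\int_0^1b(\ve,\ve\xi_t)\,dt\in[1/2,1].
\]
The variable $\|\xi'\|_2^2$ has a positive continuous density on $(0,\infty)$. So, given such a $\xi$, the event
\[
\bigl|\,\|\xi'\|_2^2-\lambda\,\bigr|\le\ve^2,\qquad\|\xi'\|_\infty\le\ve^{-1/8}
\]
has probability at least $c\,\ve^2$. When both events occur, $|\mathsf m|\le2\ve^{7/2}$ and
\[
1\ge\mathsf v\ge\ve^2\Bigl(\int_0^1\sin^2(\ve\xi'_t)\,dt\Bigr)^3\ge c\,\ve^8.
\]
Thus $\mathsf m^2/\mathsf v\le C/\ve$, and (\ref{fatou.ineq}) gives $p^\ve\ge c\exp(-C16^{-k}/\ve^2-C/\ve)$. Together with (\ref{sup.ineq}), this shows
\begin{equation}\label{seq2.eq}
\lim_{k\to\infty}\ve_k^2\log p^{\ve_k}=0.
\end{equation}

By (\ref{seq1.ineq}) and (\ref{seq2.eq}), $\ve^2\log p^\ve$ has no limit. So $\{\mu^\ve\}$ satisfies no LDP.

For the normalized measures, take $h\in\cR$ with $h^1=0$ and $h^2_t=t(1-t)$; the constraint is met by a suitable $h^3$. Let $O_R=B_R(S_2(h))$. By Remark \ref{re.general},
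\begin{equation}\label{both.eq}
\lim_{R\searrow0}\liminf_{\ve\searrow0}\ve^2\log\mu^\ve(O_R)=\lim_{R\searrow0}\limsup_{\ve\searrow0}\ve^2\log\mu^\ve(O_R)=-\frac12\|h\|_{\cH}^2.
\end{equation}
If $\{\hat\mu^\ve\}$ satisfied an LDP, the corresponding two limits for $\hat\mu^\ve=\mu^\ve/p^\ve$ would coincide (Theorem 4.1.18 of \cite{dz}). But by (\ref{seq2.eq}) the first is at most $-\|h\|_{\cH}^2/2$, and by (\ref{seq1.ineq}) the second is at least $-\|h\|_{\cH}^2/2+\pi/2$. This is a contradiction.

Finally, $\sin h^2_t\ne0$ for $0<t<1$, so $h$ is the only control with trajectory $\phi^0(h)$. Apply the contraction argument in the proof of Theorem \ref{tm.pin} to the two estimates in Remark \ref{re.general}. It gives (\ref{both.eq}) for the measures $p^\ve{\mathbb Q}^\ve$ and the H\"older balls around $\phi^0(h)$. The same contradiction shows that $\{{\mathbb Q}^\ve\}$ satisfies no LDP. \toy

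%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
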